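\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref,fullpage}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\vec}{\boldsymbol}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\newtheorem*{mainrepeat}{Theorem~\ref{thm:main}}

\title{A Short Proof of the Approximate Counting Version of the Multidimensional Szemer\'edi Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix a finite set $X\subseteq\N^d$ with $|X|\geq3$. Call a set \emph{$X$-free} if it has no subset $\vec{b}+tX$ with $\vec{b}\in\R^d$ and $t>0$, and let $r_X(n)$ be the largest size of an $X$-free subset of $\{1,\dots,n\}^d$. Behague, Hyde, Morrison, Noel and Wright proved that $\{1,\dots,n\}^d$ has $2^{O(r_X(n))}$ $X$-free subsets for infinitely many $n$. We give a short proof from first principles, consisting of one random colouring, one double count and a geometric series. It works for every $n$, and indeed with any finite subset of $\Z^d$ in place of the grid.
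\end{abstract}

\section{Introduction}

By Szemer\'edi's Theorem~\cite{szemeredi}, the largest size $r_k(n)$ of a subset of $[n]:=\{1,\dots,n\}$ with no $k$-term arithmetic progression is $o(n)$. Furstenberg and Katznelson~\cite{katznelson} extended this to all finite patterns in all dimensions. For a finite set $X\subseteq\N^d$, a \emph{copy} of $X$ will mean a set
\[\vec{b}+tX:=\{\vec{b}+t\vec{x}:\vec{x}\in X\}\qquad\text{with $\vec{b}\in\R^d$ and $t>0$,}\]
and a set is \emph{$X$-free} if it contains no copy of $X$. For finite $V\subseteq\Z^d$, we write $r_X(V)$ for the largest size of an $X$-free subset of $V$, and we abbreviate $r_X([n]^d)$ to $r_X(n)$. The Multidimensional Szemer\'edi Theorem of~\cite{katznelson} says that $r_X(n)=o(n^d)$.

We are concerned with how many $X$-free sets there are. The subsets of a largest one already give $2^{r_X(n)}$ of them, and the following question asks whether, for progressions, there are substantially more.

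\begin{ques}[Cameron and Erd\H{o}s~\cite{cameron}]\label{ques:CE}
Does $[n]$ have $2^{(1+o(1))r_k(n)}$ subsets with no $k$-term arithmetic progression?
\end{ques}

Balogh, Liu and Sharifzadeh~\cite{balogh} obtained the bound $2^{O(r_k(n))}$ for infinitely many $n$, and Kim~\cite{kim} proved the analogue for corners. Both results are cases of the next theorem.

\begin{thm}[Behague, Hyde, Morrison, Noel and Wright~\cite{bhmnw}]\label{thm:BHMNW}
If $X\subseteq\N^d$ is finite and $|X|\geq3$, then there are infinitely many $n$ for which $[n]^d$ has $2^{O(r_X(n))}$ $X$-free subsets.
\end{thm}

More recently, Morris, Ortega and Ru\'e~\cite{mor} answered Question~\ref{ques:CE} affirmatively for $k\geq5$ and infinitely many $n$; see also Yang~\cite[Theorem~5.2]{yang} for $k\geq3$. They also proved the bound of Theorem~\ref{thm:BHMNW} for all $n$ in the variant where dilations by $t<0$ are forbidden as well, and they remark that their method does not immediately give this for the definition above. Our main result implies Theorem~\ref{thm:BHMNW} for all $n$, by taking $V=[n]^d$.

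\begin{thm}\label{thm:main}
For every finite $X\subseteq\N^d$ with $|X|\geq3$, there is a constant $c=c(X)$ such that every finite set $V\subseteq\Z^d$ has at most $2^{c\cdot r_X(V)}$ $X$-free subsets.
\end{thm}

The proof only uses $t\neq0$, so it applies verbatim to the variant in~\cite{mor}. It gives a large value of $c$, and so does not settle Question~\ref{ques:CE}.

The earlier proofs combine a supersaturation theorem with a general form of the hypergraph container lemma of Balogh, Morris and Samotij~\cite{bms} and Saxton and Thomason~\cite{saxton}. In~\cite{bhmnw}, supersaturation comes from averaging over small subgrids, with the help of the prime number theorem. One must then compare $r_X$ at two different scales, which is done by proving a Behrend-type lower bound and passing to a sequence of $n$ along which $r_X$ is well behaved. The argument for all $n$ in~\cite{mor} also starts from a Behrend-type lower bound; it moves sets between groups by Freiman isomorphisms and applies a container lemma repeatedly.

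Our proof is simpler in two ways. First, we carry out Behrend's construction~\cite{behrend} \emph{inside} a given set with few copies of $X$. This yields supersaturation directly, with no subgrids, primes or comparison of scales. We use the random torus form of the construction due to Green and Wolf~\cite{wolf}, which O'Bryant~\cite{obryant} has applied to find progression-free subsets of arbitrary sets of integers.

Second, we need no general container theorem, because the case that we require has a proof of under a page. The statement of that case is not new: up to constants, it follows from the results of Campos and Samotij~\cite{campos}. The idea of defining containers through the hard-core model is also theirs, and a similar extremal choice of fingerprint appears in~\cite{aragao}. Where Campos and Samotij pass from the hard-core model to edge counts through a further probabilistic estimate and Janson's inequality, we use a direct switching. (For switchings in the proofs of general container lemmas, see~\cite{parkpham}.) Finally, shrinking the containers in rounds whose costs form a geometric series is an idea of Morris and Saxton~\cite{ms}, also used in~\cite{fms,mor}.

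Section~\ref{sect:supersat} proves the supersaturation lemma, Section~\ref{sect:containers} proves the container lemma, and Section~\ref{sect:main} deduces Theorem~\ref{thm:main}. None of the results cited above is used. From now on, $X\subseteq\N^d$ is fixed, $k:=|X|\geq3$, and $\Gamma_X(U)$ denotes the number of copies of $X$ in a set $U$. Logarithms are natural and $\|\cdot\|$ is the Euclidean norm.

\section{A supersaturation lemma}\label{sect:supersat}

We show that a set with few copies of $X$ cannot be much larger than its largest $X$-free subset. The important point is that the exponent of $D$ below can be made as small as we like.

\begin{lem}\label{lem:supersat}
For every positive integer $m$ there is a constant $K=K(X,m)$ with the following property. If $D\geq1$ and $U\subseteq\Z^d$ is a finite set with $\Gamma_X(U)\leq D|U|$, then
\[|U|\leq K D^{2/m}\cdot r_X(U).\]
\end{lem}

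\begin{proof}
Fix a linear form $\phi$ on $\R^d$ with integer coefficients which is injective on $X$, and points $\vec{x}_1,\vec{x}_2,\vec{x}_3\in X$ with $\phi(\vec{x}_1)<\phi(\vec{x}_2)<\phi(\vec{x}_3)$. Define positive integers $\alpha:=\phi(\vec{x}_3-\vec{x}_2)$, $\beta:=\phi(\vec{x}_2-\vec{x}_1)$ and $s:=\alpha+\beta$. In any copy of $X$, the points $\vec{x},\vec{y},\vec{z}$ corresponding to $\vec{x}_1,\vec{x}_2,\vec{x}_3$ satisfy
\begin{equation}\label{eq:triple}
\alpha\,\phi(\vec{x}-\vec{y})+\beta\,\phi(\vec{z}-\vec{y})=0\qquad\text{and}\qquad\phi(\vec{x}-\vec{y})\neq0.
\end{equation}

Let $q:=\lceil4s(2D)^{2/m}\rceil$ and choose $\vec{\theta}\in[0,1)^m$ uniformly at random. For $\vec{v}\in U$, let $f(\vec{v})\in[0,1)^m$ be the reduction of $\phi(\vec{v})\vec{\theta}$ modulo $1$, and give $\vec{v}$ the colour
\[\left(\lfloor sf(\vec{v})\rfloor,\ \lfloor q\|f(\vec{v})\|^2\rfloor\right),\]
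where the first floor is taken coordinatewise. There are at most $s^mmq$ colours.

Suppose that a given copy of $X$ in $U$ is monochromatic. With $\vec{x},\vec{y},\vec{z}$ as in \eqref{eq:triple}, put $\vec{g}:=f(\vec{x})-f(\vec{y})$ and $\vec{h}:=f(\vec{z})-f(\vec{y})$. Then $\alpha\vec{g}+\beta\vec{h}\in\Z^m$ by \eqref{eq:triple}. The first part of the colour shows that all coordinates of $\vec{g}$ and $\vec{h}$ are less than $1/s$ in absolute value, and so $\alpha\vec{g}+\beta\vec{h}=\vec{0}$. Expanding the squares and using the second part of the colour, we get
\[\alpha\|\vec{g}\|^2+\beta\|\vec{h}\|^2=\alpha\left(\|f(\vec{x})\|^2-\|f(\vec{y})\|^2\right)+\beta\left(\|f(\vec{z})\|^2-\|f(\vec{y})\|^2\right)<\frac{s}{q}.\]
Hence every coordinate of $\phi(\vec{x}-\vec{y})\vec{\theta}$ is within $\sqrt{s/q}$ of an integer. As $\phi(\vec{x}-\vec{y})$ is a non-zero integer, these coordinates are independent and uniform modulo $1$. The copy is therefore monochromatic with probability at most $(4s/q)^{m/2}\leq1/(2D)$.

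It follows that, for some $\vec{\theta}$, at most $|U|/2$ copies are monochromatic. Delete a point from each of them. At least $|U|/2$ points remain, and each colour class is now $X$-free. Thus $|U|\leq2s^mmq\cdot r_X(U)$. Since $q\leq20sD^{2/m}$, we may take $K=40ms^{m+1}$.
\end{proof}

\section{A container lemma}\label{sect:containers}

Next, we cover the $X$-free subsets of a set by a small number of sets to which Lemma~\ref{lem:supersat} applies. The only geometric fact needed is that two distinct points lie in at most $k^2$ copies of $X$. This holds because $\vec{b}$ and $t$ are determined once we know which elements of $X$ the two points correspond to.

\begin{lem}\label{lem:containers}
For every finite $U\subseteq\Z^d$ and $0<\lambda\leq1$, there is a family $\mathcal{C}$ of subsets of $U$ such that
\begin{enumerate}[(a)]
\item\label{it:cover} each $X$-free subset of $U$ lies in a member of $\mathcal{C}$,
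\item\label{it:few} $\log|\mathcal{C}|\leq3k\sqrt{\lambda}\,|U|$, and
\item\label{it:sparse} $\Gamma_X(C)\leq2^{k+1}k^3\lambda^{-k}|C|$ for each $C\in\mathcal{C}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $S\subseteq U$, let $\mathcal{I}(S)$ be the family of $X$-free sets $I$ with $S\subseteq I\subseteq U$, and define
\[Z(S):=\sum_{I\in\mathcal{I}(S)}\lambda^{|I\setminus S|},\qquad C(S):=\left\{\vec{v}\in U:Z(S\cup\{\vec{v}\})\geq e^{-1/(2k)}Z(S)\right\}.\]
If $S$ is $X$-free, then $1\leq Z(S)\leq(1+\lambda)^{|U|}\leq e^{\lambda|U|}$. Let $\mathcal{C}$ consist of the sets $C(S)$ for which $S$ is $X$-free and $|S|\leq2k\lambda|U|$.

\medskip
\noindent\emph{Proof of \ref{it:cover}.} Given an $X$-free set $A\subseteq U$, choose $S\subseteq A$ to minimize $e^{|S|/(2k)}Z(S)$. Comparing $S$ with $\emptyset$ gives $e^{|S|/(2k)}\leq Z(\emptyset)\leq e^{\lambda|U|}$, so $|S|\leq2k\lambda|U|$. Comparing $S$ with $S\cup\{\vec{v}\}$ for each $\vec{v}\in A$ gives $A\subseteq C(S)$.

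\medskip
\noindent\emph{Proof of \ref{it:few}.} Each set $S$ used to define $\mathcal{C}$ contributes at least $\lambda^{2k\lambda|U|}$ to the sum $Z(\emptyset)\leq e^{\lambda|U|}$. Since $\log x\leq\sqrt{x}$ for all $x>0$,
\[\log|\mathcal{C}|\leq\lambda|U|+2k\lambda\log(1/\lambda)|U|\leq3k\sqrt{\lambda}\,|U|.\]

\medskip
\noindent\emph{Proof of \ref{it:sparse}.} Let $C=C(S)$ with $S$ an $X$-free set, and consider the probability distribution $p(I):=\lambda^{|I\setminus S|}/Z(S)$ on $\mathcal{I}(S)$. Say that $I$ \emph{accepts} $\vec{v}$ if $I\cup\{\vec{v}\}$ is $X$-free. Points of $S$ are always accepted. If $\vec{v}\in C\setminus S$, then the sets $I'\setminus\{\vec{v}\}$ with $I'\in\mathcal{I}(S\cup\{\vec{v}\})$ all accept $\vec{v}$, and their total probability is $Z(S\cup\{\vec{v}\})/Z(S)\geq1-1/(2k)$. By the union bound, for each copy $Y$ of $X$ in $C$, all $k$ points of $Y$ are accepted with probability at least $1/2$. So, if $\mathcal{P}$ is the set of pairs $(I,Y)$ such that $I\in\mathcal{I}(S)$ accepts every point of the copy $Y\subseteq C$, then
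\begin{equation}\label{eq:lower}
\frac{\Gamma_X(C)}{2}\leq\sum_{(I,Y)\in\mathcal{P}}p(I).
\end{equation}

For each $(I,Y)\in\mathcal{P}$, choose a minimal set $F\subseteq Y$ such that $I\cup F$ is not $X$-free. Then $F$ is disjoint from $I$, and $|F|\geq2$ because $I$ accepts every point of $Y$. Choose distinct $\vec{u},\vec{v}\in F$ and set $J:=I\cup(F\setminus\{\vec{v}\})$. By minimality, $J\in\mathcal{I}(S)$, and clearly $p(I)\leq\lambda^{-k}p(J)$.

We claim that a given pair $(J,\vec{v})$ arises from at most $2^kk^3$ pairs $(I,Y)$. Indeed, $J\cup\{\vec{v}\}=I\cup F$ contains a copy of $X$ and, by the minimality of $F$, every such copy contains $\vec{u}$. This leaves at most $k$ choices for $\vec{u}$. There are then at most $k^2$ choices for $Y\supseteq\{\vec{u},\vec{v}\}$ and at most $2^k$ for $F\subseteq Y$, after which $I=J\setminus F$ is determined. Therefore
\[\sum_{(I,Y)\in\mathcal{P}}p(I)\leq2^kk^3\lambda^{-k}\sum_{\vec{v}\in C}\ \sum_{J\in\mathcal{I}(S)}p(J)=2^kk^3\lambda^{-k}|C|,\]
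which, together with \eqref{eq:lower}, proves \ref{it:sparse}.
\end{proof}

\section{Main result}\label{sect:main}

It remains to put the two lemmas together. We recall the statement.

\begin{mainrepeat}
For every finite $X\subseteq\N^d$ with $|X|\geq3$, there is a constant $c=c(X)$ such that every finite set $V\subseteq\Z^d$ has at most $2^{c\cdot r_X(V)}$ $X$-free subsets.
\end{mainrepeat}

\begin{proof}
We may assume that $V\neq\emptyset$, so that $r:=r_X(V)\geq1$. Let $K$ be given by Lemma~\ref{lem:supersat} with $m=8k$, and put $L:=K(2^{k+1}k^3)^{1/(4k)}$. For each integer $j\geq0$, let $N_j$ be the largest number of $X$-free subsets of a set $U\subseteq V$ with $|U|\leq2^jLr$. Trivially, $\log N_0\leq Lr$.

Given $U\subseteq V$ with $|U|\leq2^{j+1}Lr$, apply Lemma~\ref{lem:containers} with $\lambda=16^{-j}$. By \ref{it:sparse} and Lemma~\ref{lem:supersat}, every $C\in\mathcal{C}$ satisfies
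\[|C|\leq K\left(2^{k+1}k^3\,16^{jk}\right)^{1/(4k)}r_X(C)\leq2^jLr,\]
and so has at most $N_j$ $X$-free subsets. By \ref{it:cover}, $U$ has at most $|\mathcal{C}|N_j$ $X$-free subsets. Hence, by \ref{it:few},
\[\log N_{j+1}\leq\log N_j+3k\cdot4^{-j}\cdot2^{j+1}Lr=\log N_j+6k\cdot2^{-j}Lr.\]
Summing the geometric series gives $\log N_j\leq(12k+1)Lr$ for every $j$. Once $2^jLr\geq|V|$, the number of $X$-free subsets of $V$ is $N_j$. The theorem follows with $c=(12k+1)L/\log2$.
\end{proof}

\end{document}
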